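\documentclass[12pt, reqno]{amsart}

\usepackage{fullpage}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Mlt}{\mathrm{Mlt}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\ldiv}{\backslash}
\newcommand{\inv}{^{-1}}
\newcommand{\sbl}[1]{\langle#1\rangle}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}

\title[Residual finiteness of automorphic loops]{Residual Finiteness and the Word Problem\\ for Automorphic Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

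\begin{abstract}
A loop is automorphic if its inner mapping group consists of automorphisms. We prove that free automorphic loops of every rank are residually finite. Thus an identity valid in all finite automorphic loops is valid in all automorphic loops, and the equational theory of automorphic loops is decidable.

A finitely presented automorphic loop has solvable word problem whenever its largest associative quotient does. In particular, every one-relator automorphic loop has solvable word problem.

Every finitely generated commutative automorphic loop is residually finite, so the universal theory of commutative automorphic loops is decidable. This extends a theorem of Evans on commutative Moufang loops. In contrast with P.~Hall's theorem for groups, a finitely generated metabelian automorphic loop need not be residually finite.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{loop} is a set $Q$ with a multiplication and a neutral element $1$ such that the \emph{translations} $R_x:y\mapsto yx$ and $L_x:y\mapsto xy$ are permutations of $Q$. With the divisions $y/x=yR_x\inv$ and $x\ldiv y=yL_x\inv$ as further operations, loops form a variety. The translations generate the \emph{multiplication group} $\Mlt(Q)$, in which the stabilizer of $1$ is the \emph{inner mapping group} $\Inn(Q)$. If $\Inn(Q)\le\Aut(Q)$, then $Q$ is called \emph{automorphic}. We refer to \cite{Bruck} for background on loops.

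Automorphic loops were introduced by Bruck and Paige \cite{BP}. They form a finitely based variety containing all groups and all commutative Moufang loops. Much of their theory rests on identities that were hard to find. It took until 2002 to derive the Moufang law in the diassociative case \cite{KKP}, and the structure theory in \cite{JKV} and \cite{KKPV} was developed with the help of an automated theorem prover and a finite model builder. Two basic questions lie behind this practice. Is there an algorithm that decides whether an identity holds in all automorphic loops? Is every false identity refuted by a finite loop?

For groups, both answers are classical. For commutative Moufang loops they were given by Evans \cite{Evans}, who relied on the Bruck--Slaby theorem that finitely generated commutative Moufang loops are nilpotent. Nilpotent automorphic loops are treated in \cite{KU}; see also \cite{Sandu}. Free $2$-generated commutative automorphic loops of nilpotency class at most $3$ are described in \cite{BGV}, and commutative automorphic formal loops in \cite{GPI}. Finitely generated automorphic loops can be far from nilpotent, however. For instance, there is an infinite $2$-generated commutative automorphic loop of exponent $2$ \cite{GRV}.

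In this paper we answer both questions affirmatively for the whole variety. Our main results are the following.
\begin{itemize}
\item Free automorphic loops of every rank are residually finite, and the equational theory of automorphic loops is decidable (Theorem \ref{thm:free}, Corollary \ref{cor:decidable}).
\item Finitely generated commutative automorphic loops are residually finite (Theorem \ref{thm:comm}).
\item A finitely presented automorphic loop has solvable word problem if its largest associative quotient does (Theorem \ref{thm:wp}).
\end{itemize}
The proofs use neither computers nor the classification of finite simple groups.

\subsection{Summary of results}

\S\ref{sec:prelim} fixes notation and recalls the known results that we need.

\S\S\ref{sec:two}--\ref{sec:three} develop an associator calculus. As in Kikkawa's work on homogeneous loops \cite{Kikkawa}, we move the neutral element to an arbitrary point. We combine this with the observation of Bruck and Paige that fixed points of inner mappings form subloops. The first outcome is that $[Q,S',S]=1$ for every $2$-generated subloop $S$ of an automorphic loop $Q$. We use this to describe the action of $\Inn(Q)$ on the middle nucleus $N_\mu(Q)$ and to find identities of Engel type in $Q/N_\mu(Q)$.

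\S\ref{sec:fg}: For finitely generated $Q$, these identities force $Q/N_\mu(Q)$ to be nilpotent. We deduce that a free automorphic loop of finite rank is a subdirect product of a free group and an abelian-by-nilpotent loop.

\S\S\ref{sec:model}, \ref{sec:rf}: We treat the second factor by the module theoretic method of P.~Hall \cite{Hall1,Hall2}. The new difficulty is that the ring of operators need not be finitely generated, so subdirectly irreducible quotients can be infinite. We embed the infinite ones into loops with multiplication
\[
(u,\xi)(v,\eta)=\left(\frac{u+v(1+\beta\xi)}{1-\kappa\xi\eta},\ \frac{\xi+\eta+\beta\xi\eta}{1-\kappa\xi\eta}\right),
\]
and we show that these lie in the variety generated by finite automorphic loops.

\S\ref{sec:comm}: In the commutative case, the Chebotarev density theorem excludes infinite subdirectly irreducible quotients altogether. A metabelian example shows that they do occur in general.

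\S\S\ref{sec:wp}, \ref{sec:problems} contain the result on the word problem and some open problems.

\section{Preliminaries}\label{sec:prelim}

Permutations and module endomorphisms act on the right, and $g^h=h\inv gh$. We put
\[
R_{x,y}=R_xR_yR_{xy}\inv,\quad L_{x,y}=L_xL_yL_{yx}\inv,\quad T_x=R_xL_x\inv,\quad M_{x,y}=L_xR_yL_x\inv R_y\inv.
\]
These are inner mappings, and those of the first three kinds generate $\Inn(Q)$. The \emph{associator} is defined by $xy\cdot z=(x\cdot yz)[x,y,z]$. We write $A(Q)$ and $Q'$ for the least normal subloops whose quotients are, respectively, a group and an abelian group. The \emph{middle nucleus} is the group $N_\mu(Q)=\{u\mid [Q,u,Q]=1\}$, and the left and right nuclei are defined similarly. \emph{Nilpotent} means centrally nilpotent. A loop is \emph{subdirectly irreducible} if it has a least nontrivial normal subloop, its \emph{monolith}.

From now on, $Q$ denotes an automorphic loop.

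\begin{proposition}[\cite{BP,JKNV}; see {\cite[\S2]{KKPV}}]\label{prp:known}
The loop $Q$ is power-associative and satisfies
\[
[x,y,x]=1,\qquad (xy)\inv=y\inv x\inv,\qquad L_{x,y}=R_{x\inv,y\inv},\qquad T_x\inv=T_{x\inv}.
\]
Inversion normalizes $\Mlt(Q)$. The left and right nuclei coincide with the nucleus $N(Q)$. Both $N(Q)$ and $N_\mu(Q)$ are normal, and so is the set of elements commuting with all elements of a given normal subloop.
\end{proposition}

\begin{proposition}\label{prp:moufang}
\emph{(i)} If $R_{x,x}=1$ for all $x\in Q$, then $Q$ is Moufang and $Q/N(Q)$ is commutative \emph{(\cite{BP,KKP}; see \cite[Lecture 1]{V})}.

\emph{(ii)} A commutative Moufang loop satisfies $R_{y,x}=R_{x,y}\inv$ and $R_{x,y}^3=1$. If it is generated by $n\ge2$ elements, then it is nilpotent of class less than $n$ \emph{\cite[Chs.\ VII, VIII]{Bruck}}.
\end{proposition}

Let $V(Q)$ be the normal subloop generated by all $y\alpha/y$, where $x,y\in Q$ and $\alpha\in\{T_x,R_{x,x}\}$. Then $Q/V(Q)$ is a commutative Moufang loop.

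An automorphism $h$ satisfies $R_x^h=R_{xh}$ and $L_x^h=L_{xh}$. So if $h$ fixes generators of a subloop $S$, then it commutes with all translations by elements of $S$. This applies to $R_{y,x}$ and $L_{y,x}$ with $S=\sbl{x}$. Note also that a characteristic subloop of a normal subloop of $Q$ is normal in $Q$. We use these facts and the next lemma without reference.

\begin{lemma}\label{lem:closure}
If two of $x,y,z$ are fixed, then the solutions of $[x,y,z]=1$ in the third form a subloop. Moreover, $[x,y,z]=1$ if and only if $[z,y,x]=1$.
\end{lemma}
\begin{proof}
The solutions are the fixed points of $R_{y,z}$, $M_{x,z}$ or $L_{y,x}$. Inversion turns $[x,y,z]=1$ into $[z\inv,y\inv,x\inv]=1$, and the first assertion removes the inverses.
\end{proof}

Expanding $R_xR_yR_z$ in two ways, and using $R_xR_{y,z}=R_{y,z}R_{xR_{y,z}}$, we obtain
\begin{equation}\label{eq:cocycle}
R_{x,y}R_{xy,z}=R_{y,z}R_{xR_{y,z},\,yz}.
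\end{equation}

For $a,b\in Q$, choose $g\in\Mlt(Q)$ with $1g=a$ and put
\[
R(a,b)=(R_{bg\inv})^g,\qquad L(a,b)=(L_{bg\inv})^g.
\]
Two choices of $g$ differ by an automorphism, so these permutations do not depend on $g$. We have $R(1,b)=R_b$ and $R(a,b)^h=R(ah,bh)$ for all $h\in\Mlt(Q)$, and likewise for $L$. Thus the ternary operation $m(x,a,y)=xR(a,y)=yL(a,x)$ is preserved by $\Mlt(Q)$.

\begin{lemma}
For all $x,y\in Q$,
\begin{align}
R(x,y)&=R_{x\inv}R_{y,x\inv}\inv R_y,\label{eq:Rxy}\\
M_{x\inv,y}&=R_{y,x}R_{x,y}\inv.\label{eq:M}
\end{align}
\end{lemma}
\begin{proof}
The choice $g=R_{x\inv}\inv$ gives $R(x,y)=R_{x\inv}R_{yx\inv}R_{x\inv}\inv$, which is \eqref{eq:Rxy}. In particular $R(a,1)=R_{a\inv}$, and dually $L(a,1)=L_{a\inv}$. Hence
\[
m(x,a\inv,y)\,x\inv=m(1,a\inv x\inv,yx\inv)=xa\cdot yx\inv,
\]
so $m(x,a\inv,y)=aL_xR_{y,x\inv}\inv R_y=aR_{y,x\inv}\inv L_xR_y$. Dually, $m(x,a\inv,y)=aL_{x,y\inv}\inv R_yL_x$. Comparing these, we get $M_{x,y}=R_{y,x\inv}L_{x,y\inv}\inv=R_{y,x\inv}R_{x\inv,y}\inv$.
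\end{proof}

We will use three results on groups. A $2$-Engel group is nilpotent \cite{Levi}. The integral group ring of a finitely generated nilpotent group is Noetherian \cite{Hall1}. Finitely generated abelian-by-nilpotent groups are residually finite \cite{Hall2}. It is a standard consequence of the last two results that such groups have solvable word problem.

\section{Subloops with two generators}\label{sec:two}

We write $u\perp s$ if $R_{u,s}=1$, that is, if $[Q,u,s]=1$, and we extend this notation to subsets. The relation $\perp$ is not symmetric. For $S\le Q$, let
\[
K(S)=\{u\in S\mid u\perp S\}.
\]
This is a subloop of $N_\mu(S)$. It is normal in $S$, because the inner mappings of $S$ extend to automorphisms of $Q$.

A \emph{flat} is a set $Sg$ with $S\le Q$ and $g\in\Mlt(Q)$. A flat containing $1$ is a subloop: if $sg=1$ with $s\in S$, then $Sg=SR_sg$ and $R_sg\in\Inn(Q)$. Flats are preserved by $\Mlt(Q)$ and by inversion. The common fixed points of a subset of $\Mlt(Q)$, if there are any, form a flat. Put
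\[
\Delta_s(c,d)=R(s,c)\inv R(s,d).
\]
Then $\Delta_s(c,d)\Delta_s(d,e)=\Delta_s(c,e)$, and $\Delta_s(c,d)^g=\Delta_{sg}(cg,dg)$ for $g\in\Mlt(Q)$.

\begin{lemma}\label{lem:flat}
Let $c,d\in Q$.
\begin{enumerate}
\item[(i)] The nonempty fibers of $s\mapsto\Delta_s(c,d)$ are flats.
\item[(ii)] If $c,d\in S\le Q$, then this mapping is constant on $S$ if and only if $d/c\in K(S)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Conjugating by $R_c\inv$, we may assume that $c=1$. By \eqref{eq:Rxy}, $\Delta_s(1,d)=R_{d,s\inv}\inv R_d$, and (ii) follows. For a fixed permutation $\sigma$, we have $R_{d,x}=\sigma$ if and only if $zd\cdot x=z\sigma\cdot dx$ for all $z$. This says that $x$ is fixed by all $L_{zd}L_{z\sigma}\inv L_d\inv$, which proves (i).
\end{proof}

\begin{proposition}\label{prp:two}
If $S=\sbl{x,y}\le Q$, then $S'\perp S$.
\end{proposition}
\begin{proof}
Let $C_b=R_bR_{b\inv}$ and $\Omega(b,c)=R_bR(b,c)R_c\inv$. By \eqref{eq:Rxy}, $\Omega(b,c)=C_bR_{c,b\inv}\inv$ is an inner mapping fixing $b$. Let $h$ be one of $T_b$, $C_b$, $\Omega(b,c)$. Then $h$ fixes $b$ and commutes with $\Omega(b,c)$, so $\Omega(b,ch)=\Omega(b,c)$. We rewrite this as
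\begin{equation}\label{eq:line}
\Delta_1(c,ch)=\Delta_b(c,ch).
\end{equation}

Since $(xy)T_x=yx$ and $(yx)T_y=xy$, it follows that $\Delta_s(xy,yx)$ takes the same value at $s=1,x,y$. By Lemma \ref{lem:flat}, $x$ and $y$ commute modulo $K(S)$.

Next, $R(xy,y)=R(x,1)^{R_y}$ gives $\Omega(xy,y)=R_{xy}R_y\inv R_{x\inv}$. As $y\cdot xy=yx\cdot y$, we get $y\Omega(xy,y)=yx\cdot x\inv=yC_x$. So by \eqref{eq:line}, $\Delta_s(y,yC_x)$ takes the same value at $s=1,x,xy$. By Lemma \ref{lem:flat}, $[y,x,x\inv]=1$ in $S/K(S)$, and hence $[y,x,x]=1$ there. By symmetry $[x,y,y]=1$ as well. Thus all triples of generators associate, and $S/K(S)$ is an abelian group.
\end{proof}

\begin{lemma}[Exchange Lemma]\label{lem:exchange}
Let $S=\sbl{x,y,z}\le Q$ and $\alpha\in\{T_x,R_{x,x}\}$. If $y\alpha/y\perp z$, then $\alpha$ acts trivially on $S/K(S)$. In particular, $z\alpha/z\perp y$.
\end{lemma}
\begin{proof}
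We use Lemma \ref{lem:flat} throughout. By Proposition \ref{prp:two}, $c\alpha/c\perp\sbl{x,c}$ for every $c\in Q$. Hence $y\alpha/y\in K(S)$.

Put $p=yz$ and $q=y\cdot z\alpha$. We have $\Delta_1(p,p\alpha)=\Delta_p(p,p\alpha)$. Since $q$ and $p\alpha$ are congruent modulo $K(S)$, also $\Delta_1(q,p\alpha)=\Delta_p(q,p\alpha)$. Therefore $\Delta_1(p,q)=\Delta_p(p,q)$, and conjugation by $L_y\inv$ yields
\[
\Delta_{y\inv}(z,z\alpha)=\Delta_z(z,z\alpha).
\]
But $\Delta_s(z,z\alpha)$ is constant on $\sbl{x,z}$. So it is constant on $S$, and $z\alpha/z\in K(S)$.
\end{proof}

\begin{corollary}\label{cor:exchange}
\emph{(i)} Let $\alpha\in\{T_x,R_{x,x}\}$. If $[a,z\alpha/z,b]=1$, then $[z,a\alpha/a,b]=1$.

\emph{(ii)} $V(Q)\perp N_\mu(Q)$.
\end{corollary}
\begin{proof}
(i) We may assume that $Q=\sbl{x,z,a,b}$. Then $[g,z\alpha/z,a]=1$ for each of the four generators $g$, so $z\alpha/z\perp a$. By the Exchange Lemma, $a\alpha/a\perp z$.

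(ii) If $u\in N_\mu(Q)$, then $u\alpha/u\in N_\mu(Q)$, and so $z\alpha/z\perp u$ for all $z$. The elements $v$ with $v\perp N_\mu(Q)$ form a normal subloop.
\end{proof}

\begin{lemma}\label{lem:inner}
If $u\perp a$ and $u\perp b$, then $u\perp aR_{z,b}$ for all $z\in Q$.
\end{lemma}
\begin{proof}
Let $U$ be the subloop $\{s\mid u\perp s\}$. For $k\in U$ and $y\in Q$, the automorphism $M_{k,y}$ fixes $u$, and so it permutes $U$. From $ks\cdot y=k(sM_{k,y}\cdot y)$ we see that $L_k$ permutes the set $Uy$. The equation $L_a^{T_b}=L_{aT_b}$ can be written as $R_b\inv L_aR_b=L_b\inv L_{aT_b}L_b$. Applying both sides to $zb$, we get $az\cdot b\in U\cdot zb$, as required.
\end{proof}

\section{The action on the middle nucleus}\label{sec:action}

In this section $N=N_\mu(Q)$ and $V=V(Q)$. Let $\tau_x$ and $\gamma(x,y)$ be the restrictions of $T_x\inv$ and $R_{x,y}$ to $N$. Thus $xu=u\tau_x\cdot x$ for $u\in N$. Every $M_{x,y}$ is trivial on $N$, so \eqref{eq:M} gives
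\[
\gamma(x,y)=\gamma(y,x).
\]
We have $\gamma(v,y)=1$ for $v\in N$, and also for $v\in V$ by Corollary \ref{cor:exchange}(ii). Hence $[N,Q,N]=[N,Q,V]=1$. As in \cite[\S8]{KKPV}, it follows that
\begin{equation}\label{eq:product}
ux\cdot vy=(u\cdot v\tau_x)\gamma(x,y)\cdot xy\qquad(u,v\in N).
\end{equation}
We call $f:Q\to N$ a \emph{derivation} if $x\mapsto f(x)x$ is an endomorphism of $Q$, that is, if
\begin{equation}\label{eq:derivation}
f(xy)=(f(x)\cdot f(y)\tau_x)\gamma(x,y).
\end{equation}
Define $t(x,y):N\to N$ by $w\,t(x,y)=w\cdot(w\gamma(x,y)\inv)\inv$. This element is trivial if and only if $[w,x,y]=1$. Abelian subgroups of $N$ will be written additively.

\begin{proposition}\label{prp:action}
The mapping $t(x,y)$ is a homomorphism from $N$ to $Z(N)$. Both $\gamma(x,y)$ and $t(x,y)$ depend only on the cosets $xV$, $yV$, and they commute with the restriction to $N$ of every inner mapping of $Q$. Moreover,
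\begin{equation}\label{eq:t}
t(xy,z)=(t(x,z)+t(y,z)\tau_x)\gamma(x,y).
\end{equation}
\end{proposition}
\begin{proof}
Fix $w\in N$ and $y\in Q$. The automorphism $\lambda=L_{y,w}$ is trivial on $N$, on $V$ and on $Q/N$. Write $x\lambda=f(x)x$. From $wy\cdot x\lambda=w\cdot yx$ and \eqref{eq:product},
\begin{equation}\label{eq:f}
f(x)\tau_y=w\inv\cdot w\gamma(x,y)\inv.
\end{equation}
Applying $\lambda$ to $xu=u\tau_x\cdot x$ shows that $f(x)$ commutes with $u\tau_x$ for all $u\in N$. So $\gamma(x,y)$ is trivial on $N/Z(N)$, and the first assertion follows.

For $v\in V$ we have $(xv)\lambda=f(x)x\cdot v=f(x)\cdot xv$, so $f(xv)=f(x)$. By \eqref{eq:f} and symmetry, $\gamma(x,y)$ depends only on $xV$ and $yV$.

In $Q/V$ we have $T_a=1$ and $R_{a,b}=M_{a\inv,b}$, by \eqref{eq:M} and Proposition \ref{prp:moufang}(ii). So each $h\in\Inn(Q)$ agrees modulo $V$ with some $k\in\sbl{M_{a,b}\mid a,b\in Q}$. Since $k$ is trivial on $N$,
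\[
\gamma(x,y)^h=\gamma(xh,yh)=\gamma(xk,yk)=\gamma(x,y)^k=\gamma(x,y).
\]
Now \eqref{eq:f} reads $f(x)=(w\inv\tau_y\inv)\,t(x,y)$. As $f$ is a derivation and $w$ is arbitrary, \eqref{eq:t} follows.
\end{proof}

Taking $y=x\inv$ in \eqref{eq:t}, and comparing $t(xy,z)$ with $t(yx,z)$, we find
\begin{equation}\label{eq:t2}
t(x\inv,z)=-t(x,z)\tau_x\inv,\qquad t(y,z)(\tau_x-1)=t(x,z)(\tau_y-1).
\end{equation}

\begin{lemma}\label{lem:linear}
Let $B\le N$ be an abelian group, normal in $Q$. On $B$ we have
\begin{equation}\label{eq:tau}
\gamma(x,y)\inv=1-t(x,y),\qquad \tau_{xy}=(\tau_y\tau_x-t(x,y))\gamma(x,y).
\end{equation}
A derivation $f:Q\to B$ satisfies $f(xy\cdot z)=f(x\cdot yz)$ if and only if $f(x)t(y,z)=f(z)t(x,y)$.
\end{lemma}
\begin{proof}
The first equation is the definition of $t$. For $w\in N$ we have $xT_w=(w\inv\cdot w\tau_x)x$, so $x\mapsto w\inv\cdot w\tau_x$ is a derivation. This means that
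\begin{equation}\label{eq:tauN}
w\inv\cdot w\tau_{xy}=(w\inv\cdot w\tau_y\tau_x)\gamma(x,y),
\end{equation}
which for $w\in B$ is the second equation. With $e=f(x)+f(y)\tau_x+f(z)\tau_y\tau_x$, we now compute
\begin{align*}
f(xy\cdot z)&=(e-f(z)t(x,y))\,\gamma(x,y)\gamma(xy,z),\\
f(x\cdot yz)&=(e-f(x)t(y,z))\,\gamma(y,z)\gamma(x,yz).
\end{align*}
By \eqref{eq:t}, the two products of $\gamma$'s have inverses $1-t(x,y)-t(x,z)-t(y,z)\tau_x$ and $1-t(y,z)-t(x,y)-t(x,z)\tau_y$. These are equal by \eqref{eq:t2}.
\end{proof}

For $w\in N$, the derivation $x\mapsto w\,t(x,z)$ has values in $Z(N)$ and is constant on cosets of $V$. Since $[x,y,y]\in V$, the lemma gives
\begin{equation}\label{eq:rank}
t(x,z)t(y,y)=t(y,z)t(x,y).
\end{equation}

\begin{proposition}\label{prp:centralize}
Every element of $A(Q)$ commutes with every element of $N_\mu(Q)$.
\end{proposition}
\begin{proof}
Let $s=x\cdot yz$ and $p=[x,y,z]$. For $w\in N$, Lemma \ref{lem:linear} shows that the derivation $f(a)=w\,t(a,y)$ satisfies $f(sp)=f(s)$. By \eqref{eq:derivation} and \eqref{eq:rank},
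\[
f(p)\tau_s=-f(s)t(s,p)=-f(p)t(s,s).
\]
By \eqref{eq:t2}, $\tau_s+t(s,s)=\gamma(s\inv,s)\inv\tau_s$ is invertible on $Z(N)$. Hence $f(p)=0$, and so $\gamma(y,p)=1$.

Write $yM_{x,z}=yq$. The image of $\sbl{x,y,z}$ in $Q/V$ has class at most $2$, so $qV=pV$ and $\gamma(y,q)=1$. By \eqref{eq:tauN}, $\tau_{yq}=\tau_q\tau_y$. On the other hand, $\tau_{yq}=\tau_y$, because $M_{x,z}$ is trivial on $N$. Thus $q$ centralizes $N$. The elements $q$ generate $A(Q)$ as a normal subloop, and we are done by Proposition \ref{prp:known}.
\end{proof}

\section{Subloops with three generators}\label{sec:three}

In this section the results of \S\ref{sec:action} are applied to a subloop $S=\sbl{x,y,z}$, so $\tau$, $\gamma$ and $t$ act on $N_\mu(S)$. Checking on generators, we see from Proposition \ref{prp:two} that $\sbl{x,y}'$ and $\sbl{x,z}'$ lie in $N_\mu(S)$. Thus each $\alpha\in\{T_x,R_{x,x}\}$ is trivial on $S/N_\mu(S)$, and $f(s)=s\alpha/s$ is a derivation of $S$.

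\begin{proposition}\label{prp:three}
With this notation, the images of $f(y)$ and $f(z)$ lie in the nucleus of $S/K(S)$.
\end{proposition}
\begin{proof}
Put $K=K(S)$ and $P=\sbl{x,y}$. We first prove that
\begin{equation}\label{eq:step}
[P',P,S]\subseteq K.
\end{equation}
Let $u\in P'$ and $s\in P$, and write $uR_{z,s}\inv=uR_{s,z}\inv=nu$. For $a\in P$, Lemma \ref{lem:inner} gives $u\perp aR_{z,s}$, so $nu\perp a$. Hence $n\perp P$, and in particular $R_{n,u}=1$.

The mapping $R_{u,z}$ fixes $S$ pointwise, so it commutes with $R_{s,z}$. Since $R_{s,z}$ fixes $z$, this gives $R_{nu,z}=R_{u,z}$. By \eqref{eq:cocycle}, $R_{n,u}R_{nu,z}=R_{u,z}R_{n,uz}$. Therefore $n\perp uz$, and so $n\in K$. We have shown that $[u,s,z]\in K$. We may replace $z$ with $xz$ or $yz$, and \eqref{eq:step} follows.

As $\gamma$ is symmetric, to handle $f(y)$ it remains to show that $[f(y),z,z]\in K$. Put $t=t(zy,z)$. By \eqref{eq:step} for the subloops $\sbl{x,z}$ and $\sbl{x,zy}$, both $f(z)t$ and
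\[
f(zy)t=(f(z)t+f(y)t\tau_z)\gamma(z,y)
\]
lie in $K$. Hence $f(y)t\in K$, that is, $[f(y),zy,z]\in K$. Since also $[f(y),y,z]\in K$, we get $[f(y),z,z]\in K$. The assertion for $f(z)$ follows by symmetry.
\end{proof}

Put $d_x(y)=yR_{x,x}/y$.

\begin{proposition}\label{prp:engel}
The following hold identically in $Q/N_\mu(Q)$.
\begin{enumerate}
\item[(i)] For $\alpha\in\{T_x,R_{x,x}\}$, the element $z\alpha/z$ is fixed by $R_{x,x}$, $R_{z,z}$ and $T_x$.
\item[(ii)] $d_b(d_x(d_w(a)))=1$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Let $y\in Q$ be arbitrary, keep the notation above, and put $v=f(z)$. By Proposition \ref{prp:three}, $d_x(v)\perp y$ and $d_z(v)\perp y$. So $d_x(v)$ and $d_z(v)$ lie in $N_\mu(Q)$.

By the same proposition, $f(yz)$ is congruent to $f(y)\cdot v\tau_y$ modulo $K(S)$. Since $f(yz)\perp x$ and $f(y)\perp x$, we get $v\tau_y\perp x$. Replacing $y$ with $y\inv$, we conclude that $vT_y/v\perp x$. Now apply the Exchange Lemma twice in $S_1=\sbl{x,y,v}$. First, $T_y$ is trivial on $S_1/K(S_1)$, so $yT_x/y\perp v$. Second, it follows that $vT_x/v\perp y$. Thus $vT_x/v\in N_\mu(Q)$.

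(ii) We replace $Q$ with $Q/N_\mu(Q)$, so that (i) holds in $Q$. Put $u=d_w(a)$. By Proposition \ref{prp:three}, $d_w(d_x(b))\in K(\sbl{x,b,w})$. By the same proposition $d_x(u)$, and hence $d_w(d_x(u))$, lies in $K(\sbl{w,a,x})$. So for $n\in\{d_x(b),d_x(u)\}$ we have $[a,d_w(n),b]=1$, and Corollary \ref{cor:exchange}(i) gives $[n,u,b]=1$. Also $[n,u,u]=1$, by Proposition \ref{prp:two}.

We now work in $S=\sbl{x,b,u}$ with the derivation $f=d_x$, and we put $\gamma=\gamma(b,u)$. For $n\in\{f(b),f(u)\}$ we have shown that $n\,t(u,s)=0$ for all $s\in\sbl{b,u}$. Two applications of \eqref{eq:t} then give $n\,t(bu,bu)=n\,t(b,b)\gamma^2$. By (i), $f(b)t(b,b)=0$ and $f(bu)t(bu,bu)=0$. Hence
\[
0=\bigl(f(b)t(bu,bu)+f(u)t(bu,bu)\tau_b\bigr)\gamma=f(u)t(b,b)\tau_b\gamma^3.
\]
Thus $R_{b,b}$ fixes $f(u)=d_x(d_w(a))$.
\end{proof}

\section{Finitely generated automorphic loops}\label{sec:fg}

When $Q=\sbl{x_1,\dots,x_n}$, we let $\Sigma$ be the finite set of all $T_{x_i}$ and $R_{x_i,x_j}$. An element fixed by $\Sigma$ lies in the left nucleus and commutes with the generators, so it is central. The same holds in every quotient of $Q$.

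\begin{lemma}\label{lem:fg}
Let $Q$ be finitely generated and let $B\unlhd Q$.
\begin{enumerate}
\item[(i)] Each term of the lower central series of $Q$ is finitely generated as a normal subloop.
\item[(ii)] If $Q/B$ is nilpotent, then $B$ is finitely generated as a normal subloop, and the group $\Inn(Q/B)$ is nilpotent.
\item[(iii)] If $Q/B$ is nilpotent, $B$ is finite and $Q$ is subdirectly irreducible, then $Q$ is finite.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If one term is the normal closure of a set $Y$, then the next is the normal closure of $\{y\sigma/y\mid y\in Y,\ \sigma\in\Sigma\}$.

(ii) By (i), the lower central factors are finitely generated abelian groups. So all subloops of nilpotent quotients of $Q$ are finitely generated. Since $B$ contains a term of the lower central series, the first claim follows.

Let $(Z_i)$ be the upper central series of $Q/B$. Let $H_j$ consist of the inner mappings that are trivial on every $Z_{i+j}/Z_i$, so $H_1=\Inn(Q/B)$ and $H_j=1$ for large $j$. For $h\in H_j$, $k\in H_1$ and $x\in Z_{i+j+1}$, write $xh=xa$ and $xk=xb$. Modulo $Z_i$, the element $a$ is central and $bh=b$, so $xhk=xb\cdot a=xa\cdot b=xkh$. Thus $[H_j,H_1]\le H_{j+1}$.

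(iii) Suppose that $Q$ is infinite. By (ii), we may enlarge $B$ to a maximal finite normal subloop. Then there is $z\in Q$ such that $Bz$ is central and of infinite order in $Q/B$.

Let $y\in Bz$. The permutations $g_k=R_y^kR_z^{-k}$ preserve all cosets of $B$, so $g_k$ and $g_l$ agree on $1$ and on $y$ for some $k<l$. Then $g_kg_l\inv$ is an automorphism fixing $y$, and so $y^{-k}g_k=y^{-k}g_l$. This says that $y^{l-k}=z^{l-k}$. Taking $y=z\sigma$ for each $\sigma\in\Sigma$, we find $r>0$ such that $z^r$ is central. The normal subloops $\sbl{z^{rj}}$, $j>0$, have trivial intersection, a contradiction.
\end{proof}

The first half of the next proof shows that $B$ is abelian in $Q$ in the sense of commutator theory; compare \cite{SV}.

\begin{lemma}\label{lem:abelian}
Let $Q$ be finitely generated, and let $B\unlhd Q$ be an abelian group such that $B\perp B$ and $Q/B$ is nilpotent. Then $\Inn(Q)$ induces a nilpotent group on $B$, and $(M_{a,b}-1)^3=0$ on $B$ for all $a,b\in Q$.
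\end{lemma}
\begin{proof}
By hypothesis and \eqref{eq:M}, every associator with two entries in $B$ is trivial. We claim that the restrictions of $T_x$ and $R_{x,y}$ to $B$ depend only on $Bx$ and $By$. For $u,v\in B$,
\[
vx\cdot uT_x=u\cdot vx,\qquad (u\cdot vx)y=(uR_{x,y}+vR_{x,y})\cdot xy=uR_{x,y}\cdot(vx\cdot y).
\]
This settles the variable $x$. For the variable $y$, fix $u$ and define inner mappings $\psi$, $\psi'$ by $x\cdot vy=v\psi\cdot xy$ and $ux\cdot vy=v\psi'\cdot(ux\cdot y)$. Write $yL_{x,u}=ey$ with $e\in B$. Then $(vy)L_{x,u}=(v+e)y$ for $v\in B$, that is, $ux\cdot(v+e)y=u(x\cdot vy)$. Thus
\[
(v+e)\psi'+uR_{x,y}=u+v\psi\qquad\text{for all }v\in B.
\]
So $\psi'=\psi$ on $B$, whence $ux\cdot vy=uR_{x,y}\cdot(x\cdot vy)$. This proves the claim.

By the claim, inner mappings that are trivial on $Q/B$ induce central elements of the group induced on $B$. This group is therefore nilpotent, by Lemma \ref{lem:fg}(ii).

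Let $P=\sbl{a,b}$ and $S=BP$, so that $S'\le BP'$. Checking on generators with the help of Proposition \ref{prp:two}, we get $[B,BP',S]=1$. Hence $n\in S'$ lies in $N_\mu(S)$ as soon as $[a,n,b]=1$. Let $x,y\in S$ and $\alpha\in\{T_x,R_{x,x}\}$. Since $a\alpha/a\perp a$, we have $a\alpha/a\in N_\mu(S)$. The Exchange Lemma, with $S$ as the ambient loop, gives $[S,y\alpha/y,a]=1$, and so $y\alpha/y\in N_\mu(S)$. Thus $S/N_\mu(S)$ is a commutative Moufang loop. Its $3$-generated subloops have class at most $2$, so $B(M_{a,b}-1)^2\subseteq N_\mu(S)$. Finally, $M_{a,b}$ is trivial on $N_\mu(S)$.
\end{proof}

An automorphism $g$ of an abelian group is \emph{unipotent} if $g-1$ is nilpotent. The following fact is standard.

\begin{lemma}\label{lem:fixed}
A nilpotent group $G$ generated by finitely many unipotent automorphisms of an abelian group $B\ne0$ fixes a nonzero element of $B$.
\end{lemma}
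\begin{proof}
Let $U$ be the set of unipotent elements of $G$. Choose $G_0$ maximal among the subgroups that are generated by a subset of $U$ and fix a nonzero element. Suppose that $G_0\ne G$. In a subnormal series $G_0\unlhd G_1\unlhd\dots\unlhd G$, take the first term $G_i$ that contains some $g\in U\setminus G_0$. Then $g$ normalizes $\sbl{U\cap G_{i-1}}=G_0$. So $g$ acts on the fixed points of $G_0$, and it fixes a nonzero one. This contradicts maximality.
\end{proof}

\begin{proposition}\label{prp:nilpotent}
If $Q$ is finitely generated, then $Q/N_\mu(Q)$ is nilpotent.
\end{proposition}
\begin{proof}
Suppose not. By Lemma \ref{lem:fg}(i) and Zorn's lemma, $Q/N_\mu(Q)$ has a nonnilpotent quotient whose proper quotients are all nilpotent. We rename this quotient $Q$. It satisfies the identities of Proposition \ref{prp:engel}, and its center is trivial. Its associative subloops are $2$-Engel groups, hence nilpotent.

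We first show that $N_\mu(Q)\ne1$. If all $R_{x,x}$ are trivial, this follows from Proposition \ref{prp:moufang}. Otherwise, let $I$ be the normal subloop generated by all $d_x(y)$, and let $B_1$ be the set of elements of $I$ fixed by every $R_{x,x}$. Then $B_1$ is normal, and it is nontrivial by Proposition \ref{prp:engel}(ii). The Exchange Lemma gives $d_x(y)\perp B_1$, so $I\perp B_1$. In particular, $B_1$ is a group, and Lemma \ref{lem:abelian} applies to its center $B\ne1$. By Lemma \ref{lem:fixed}, the mappings $M_{x_i,x_j}$ have a common nontrivial fixed point in $B$. This point lies in $N_\mu(Q)$.

Now let $B=Z(N_\mu(Q))\ne1$. On $B$ we have $(T_x-1)^2=0$ and $t(x,x)^2=0$, by Proposition \ref{prp:engel}(i). By \eqref{eq:rank}, $t(x,y)^2=t(x,x)t(y,y)$. So all elements of $\Sigma$ are unipotent on $B$. By Lemmas \ref{lem:abelian} and \ref{lem:fixed}, they fix a nontrivial element. This element is central, a contradiction.
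\end{proof}

We can now separate a free automorphic loop from its associative part.

\begin{proposition}\label{prp:split}
Let $F$ be a free automorphic loop of finite rank and let $N=N_\mu(F)$. Then $N'\unlhd F$ and $N'\cap A(F)=1$. The abelian group $N/N'$ lies in the middle nucleus of $F/N'$, and $F/N$ is nilpotent.
\end{proposition}
\begin{proof}
The group $N/(N\cap A(F))$ embeds in the free group $F/A(F)$, so it is free. By Proposition \ref{prp:centralize}, $N\cap A(F)$ is central in $N$. Hence $N=(N\cap A(F))\times N_0$ for some subgroup $N_0$, and $N'=N_0'$ meets $A(F)$ trivially. The rest is clear from Proposition \ref{prp:nilpotent}.
\end{proof}

\section{A family of automorphic loops}\label{sec:model}

Let $\Lambda$ be a commutative ring and let $\beta,\kappa\in\Lambda$. Put
\[
\tau(\xi)=1+\beta\xi,\qquad \xi\oplus\eta=\frac{\xi+\eta\tau(\xi)}{1-\kappa\xi\eta}.
\]
Call a set $X\subseteq\Lambda$ \emph{admissible} if $0\in X$, if $\tau(\xi)$ and $1-\kappa\xi\eta$ are units for all $\xi,\eta\in X$, and if $X$ is closed under $\oplus$ and under $\xi\mapsto-\xi/\tau(\xi)$. For example, the maximal ideal of a local ring is admissible. In the ring $\Lambda[\omega]$ defined by $\omega^2=\beta\omega-\kappa$ we have
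\begin{equation}\label{eq:omega}
(1+\xi\omega)(1+\eta\omega)=(1-\kappa\xi\eta)(1+(\xi\oplus\eta)\omega),
\end{equation}
so $(X,\oplus)$ is an abelian group. Given a $\Lambda$-module $B$, let $\cL(B,X)$ be the set $B\times X$ with multiplication
\[
(u,\xi)(v,\eta)=\left(\frac{u+v\tau(\xi)}{1-\kappa\xi\eta},\ \xi\oplus\eta\right).
\]
For $\beta=0$ this is essentially a construction of Dr\'apal \cite{Drapal}. For $\beta=2$ and $\kappa=1$ it is, after a change of coordinates, the construction of Grishkov, Rasskazova and Vojt\v{e}chovsk\'y \cite{GRV}. The next proof follows theirs.

\begin{proposition}
$\cL(B,X)$ is an automorphic loop.
\end{proposition}
\begin{proof}
It is clearly a loop. Let $x=(u,\xi)$, $y=(v,\eta)$ and $z=(w,\zeta)$, and put
\[
e=u+v\tau(\xi)+w\tau(\xi)\tau(\eta),\qquad \delta=1-\kappa(\xi\eta+\xi\zeta+\eta\zeta+\beta\xi\eta\zeta).
\]
The first coordinates of $xy\cdot z$ and $x\cdot yz$ are $(e-w\kappa\xi\eta)/\delta$ and $(e-u\kappa\eta\zeta)/\delta$. From this and from the definition of the product,
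\[
xR_{y,z}=\left(\frac{u-w\kappa\eta\xi}{1-\kappa\eta\zeta},\ \xi\right),\qquad xT_y=\left(\frac{u+v\beta\xi}{\tau(\eta)},\ \xi\right).
\]
Both mappings have the form $(u,\xi)\mapsto(u\lambda+w_0\xi,\xi)$ with $\lambda$ a unit and $w_0\in B$. By the definition of $\oplus$, every such mapping is an automorphism. A loop in which all $R_{y,z}$ and $T_y$ are automorphisms is automorphic \cite{JKNV}.
\end{proof}

\begin{proposition}\label{prp:generic}
Every identity valid in all finite automorphic loops holds in $\cL(B,X)$.
\end{proposition}
\begin{proof}
Let $(u_i,\xi_i)\in\cL(B,X)$ for $1\le i\le n$. Map the polynomial ring $\cO=\ZZ[b,c,z_1,\dots,z_n]$ to $\Lambda$ by $b\mapsto\beta$, $c\mapsto\kappa$, $z_i\mapsto\xi_i$. Let $\mathfrak j=(z_1,\dots,z_n)$ and $\mathfrak m=(2,b,c)+\mathfrak j$. The loop $G=\cL(\cO_{\mathfrak m}^n,\mathfrak m\cO_{\mathfrak m})$ with parameters $b,c$ is residually finite, because the rings $\cO/\mathfrak m^k$ are finite and $\bigcap_k\mathfrak m^k\cO_{\mathfrak m}=0$.

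Let $\cO_1\subseteq\cO_{\mathfrak m}$ be obtained from $\cO$ by inverting those elements of $1+\mathfrak j$ whose images in $\Lambda$ are units. Let $X_1$ be the set of elements of $\mathfrak j\cO_1$ whose images lie in $X$. An element of $1+\mathfrak j\cO_1$ with invertible image is a unit of $\cO_1$, so $X_1$ is admissible. Thus $\cL(\cO_1^n,X_1)$ is a subloop of $G$. It has a homomorphism to $\cL(B,X)$ taking $(e_i,z_i)$ to $(u_i,\xi_i)$, where $e_1,\dots,e_n$ is the standard basis. So every identity of $G$ holds in $\cL(B,X)$.
\end{proof}

\section{Residual finiteness of free automorphic loops}\label{sec:rf}

Proposition \ref{prp:split} leads us to consider the following situation:
\begin{equation}\tag{H}\label{H}
\begin{gathered}
Q=\sbl{x_1,\dots,x_n},\quad B\unlhd Q,\quad B\le N_\mu(Q),\\
B\text{ is abelian, and }Q/B\text{ is nilpotent.}
\end{gathered}
\end{equation}
This hypothesis passes to quotients. In this section $\tau$, $\gamma$ and $t$ are restricted to $B$. Let $\Lambda$ be the subring of $\End(B)$ generated by the restrictions of all inner mappings. The $\Lambda$-submodules of $B$ are exactly the normal subloops of $Q$ contained in $B$.

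Let $\Pi$ be the group generated by all $\tau_{x_i}$ and $\gamma(x_i,x_j)$. It is nilpotent by Lemma \ref{lem:abelian}, so the subring $\Lambda_0$ generated by $\Pi$ is Noetherian. Let $\mathfrak a$ be the ideal of $\Lambda_0$ generated by all $t(x_i,x_j)$, and let $D$ be the set of elements of $1+\mathfrak a$ that are units of $\Lambda$.

\begin{proposition}\label{prp:noether}
Assume \eqref{H}. Then each ideal $t(x,y)\Lambda$ lies in the center of $\Lambda$, and $\Lambda=\Lambda_0D\inv$. The ring $\Lambda$ and the $\Lambda$-module $B$ are Noetherian.
\end{proposition}
\begin{proof}
All $\gamma(x,y)$ and $t(x,y)$ are central, and $t(y,z)\tau_x=t(xy,z)\gamma(x,y)\inv-t(x,z)$. By induction, every element of $t(y,z)\Lambda$ is a sum of central elements. In particular, $D$ is central, and $\Lambda_1=\Lambda_0D\inv$ is a Noetherian subring of $\Lambda$.

If $t(x,y)=as\inv$ with $a\in\mathfrak a$ and $s\in D$, then $s-a\in D$ and $\gamma(x,y)=s(s-a)\inv\in\Lambda_1$. Let $W_0=\{1,x_1^{\pm1},\dots,x_n^{\pm1}\}$ and $W_{k+1}=W_kW_k$. By \eqref{eq:t}, \eqref{eq:t2}, \eqref{eq:tau} and the symmetry of $t$, induction on $k$ gives
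\[
t(x,y)\in\mathfrak aD\inv,\qquad\tau_x\in\Lambda_1\qquad(x,y\in W_k).
\]
The union of the sets $W_k$ maps onto the inverse property loop $Q/V(Q)$. Hence $\Lambda_1$ contains $\gamma(x,y)^{\pm1}$ for all $x,y\in Q$.

By \eqref{eq:tau}, applied to $xy$ and to $y\inv x\inv$, if two of $\tau_x$, $\tau_y$, $\tau_{xy}$ are units of $\Lambda_1$, then so is the third. So the elements $x$ for which $\tau_x$ is a unit of $\Lambda_1$ form a subloop, which must be $Q$. Thus $\Lambda=\Lambda_1$. Finally, $B$ is a finitely generated $\Lambda$-module by Lemma \ref{lem:fg}(ii).
\end{proof}

The embedding in the next proposition plays the role of the Magnus embedding for metabelian groups.

\begin{proposition}\label{prp:si}
Assume \eqref{H}, and let $Q$ be infinite and subdirectly irreducible. Then $\Lambda$ is a commutative Artinian local ring. There are $\beta,\kappa\in\Lambda$, an admissible set $X$ and a surjective homomorphism $\xi:Q\to(X,\oplus)$ such that
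\[
\tau_y=1+\beta\xi(y),\qquad t(y,z)=\kappa\xi(y)\xi(z),
\]
and $Q$ embeds in $\cL(B,X)$. If $Q$ is commutative, we can take $\beta=0$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:fg}(iii), $B$ is infinite. The monolith of $Q$ is a simple submodule of $B$ contained in every nonzero submodule.

Suppose that every $t(x,y)$ is nilpotent. Then so is $\mathfrak a$, and $\Lambda=\Lambda_0$. The group $B\rtimes\Pi$ is finitely generated and abelian-by-nilpotent, hence residually finite. So $B$ has a submodule of finite index that does not contain the monolith. This submodule is zero, a contradiction.

Let $t=t(e,e')$ not be nilpotent. As $B$ is Noetherian, the submodules $\ker t^k$ and $Bt^k$ meet trivially for large $k$. Hence $t$ is injective. Since $t\Lambda$ is central, $t(\lambda\mu-\mu\lambda)=0$ for all $\lambda,\mu\in\Lambda$, so $\Lambda$ is commutative. The module $B$ is faithful and finitely generated, and its only associated prime is the annihilator of the monolith, which is a maximal ideal. Therefore $\Lambda$ is Artinian and local. It follows that $t$ is a unit. So is $t(e,e)$, because $t^2=t(e,e)t(e',e')$. Put
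\[
\xi(y)=t(y,e),\qquad\kappa=t(e,e)\inv,\qquad\beta=\kappa(\tau_e-1).
\]
The formulas for $\tau_y$ and $t(y,z)$ follow from \eqref{eq:t2} and \eqref{eq:rank}. By \eqref{eq:t} and \eqref{eq:t2}, $X=\xi(Q)$ is admissible and $\xi$ is a homomorphism. In particular, $\xi$ vanishes on $BQ'$.

Let $\alpha=R_{e,e}$. On $B$, the operator $\alpha-1=t(e,e)\gamma(e,e)$ is invertible. So the monolith is not central, and the center of $Q$ is trivial.

We claim that $Q'\le B$. Otherwise, as $Q/B$ is nilpotent, there is $z\in BQ'\setminus B$ with $Bz$ central in $Q/B$. Each $h\in\Inn(Q)$ acts on the coset $Bz$ as an affine mapping $uz\mapsto(uh+c_h)z$. The mapping $\alpha$ has a fixed point there, which we may take to be $z$. Since $\Lambda$ is commutative, the commutator $k=[h,\alpha,\dots,\alpha]$ with $r\ge1$ entries $\alpha$ is trivial on $B$, and
\[
c_k=c_h(\alpha-1)^r.
\]
For large $r$, $k$ is also trivial on $Q/B$, by Lemma \ref{lem:fg}(ii). Then $g(y)=yk/y$ is a derivation with values in $B$, constant on cosets of $B$. As $[z,e,e]\in B$, Lemma \ref{lem:linear} gives $g(z)t(e,e)=g(e)\xi(z)=0$. So $c_k=g(z)=0$, and hence $c_h=0$. Thus $z$ is fixed by $\Inn(Q)$, that is, $z$ is central. This contradiction proves the claim.

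Now $f(y)=y\alpha/y$ is a derivation with values in $B$, and it is injective on $B$. By \eqref{eq:derivation}, $y\mapsto(f(y),\xi(y))$ is a homomorphism from $Q$ to $\cL(B,X)$. Its kernel meets $B$ trivially, so it is trivial.
\end{proof}

\begin{theorem}\label{thm:free}
Every free automorphic loop is residually finite.
\end{theorem}
\begin{proof}
Let $w\ne1$ be an element of a free automorphic loop $F$. We may assume that $F$ has finite rank, and we must show that the identity $w=1$ fails in some finite automorphic loop. If $w\notin A(F)$, this follows from the residual finiteness of the free group $F/A(F)$.

Let $w\in A(F)$ and $N=N_\mu(F)$. By Proposition \ref{prp:split}, $w\notin N'$. Choose a normal subloop of $F$ maximal among those that contain $N'$ and omit $w$, and let $Q$ be the quotient. Then $Q$ is subdirectly irreducible, it satisfies \eqref{H} with $B$ the image of $N$, and the identity $w=1$ fails in $Q$. If $Q$ is finite, we are done. If not, we apply Propositions \ref{prp:si} and \ref{prp:generic}.
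\end{proof}

\begin{corollary}\label{cor:decidable}
The variety of automorphic loops is generated by its finite members, and its equational theory is decidable.
\end{corollary}
\begin{proof}
The first statement restates the theorem. For the second we use McKinsey's argument \cite{McKinsey}. Given an identity, search at the same time for a derivation of it from the finitely many axioms and for a finite automorphic loop in which it fails. Exactly one of the two searches succeeds.
\end{proof}

\section{Commutative automorphic loops}\label{sec:comm}

In the commutative case Theorem \ref{thm:free} extends to all finitely generated loops. We need an arithmetic lemma, proved by a standard use of Kummer theory.

\begin{lemma}\label{lem:odd}
Let $\cO$ be a finitely generated integral domain containing $1/2$, and let $Y$ be a finitely generated group of units of $\cO$ with $-1\notin Y$. Then $\cO$ has a homomorphism to a finite field under which the image of $Y$ has odd order.
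\end{lemma}
\begin{proof}
Let $E$ be the fraction field of $\cO[\sqrt{-1}]$. The multiplicative group of a finitely generated field is the product of a finite group and a free abelian group (see \cite[Ch.\ 2, \S7]{Lang}). Since $-1$ has order $2$ in $E^\times/Y$, there is $m=2^k\ge4$ with $-1\notin YE^{\times m}$.

Let $\zeta$ be a primitive $m$th root of unity and let $E_1=E(\zeta)$. As $\sqrt{-1}\in E$, the group $H^1(\mathrm{Gal}(E_1/E),\sbl{\zeta})$ vanishes, so $E^\times\cap E_1^{\times m}=E^{\times m}$. Hence $-1\notin YE_1^{\times m}$. By Kummer theory, $-1$ is not an $m$th power in $E_2=E_1(Y^{1/m})$. So $\zeta$ is not a square in $E_2$.

The finitely generated domain $\cO[\zeta,Y^{1/m}]$ has fraction field $E_2$. It has a maximal ideal modulo which $\zeta$ remains a nonsquare. This is trivial if $E_2$ is finite, and otherwise it follows from the Chebotarev density theorem for schemes of finite type over $\ZZ$ \cite[Thm.\ 7]{Serre}. If the residue field has $q$ elements, then $(q-1)/m$ is odd. The image of $Y$ consists of $m$th powers, so it has odd order.
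\end{proof}

\begin{theorem}\label{thm:comm}
Every finitely generated commutative automorphic loop is residually finite.
\end{theorem}
\begin{proof}
It suffices to show that a subdirectly irreducible loop $Q$ of this kind is finite. Suppose it is infinite. By Proposition \ref{prp:nilpotent}, \eqref{H} holds with $B=N_\mu(Q)$, so Proposition \ref{prp:si} applies with $\beta=0$. We will show that the residue field $E$ of $\Lambda$ is finite. Then $\Lambda$ and $B$ are finite, contrary to Lemma \ref{lem:fg}(iii).

We now let $\kappa$ and $X$ denote the images of these objects in $E$. The group $(X,\oplus)$ is finitely generated, and $E$ is generated as a ring by the elements $(1-\kappa\xi\eta)^{\pm1}$ with $\xi,\eta\in X$. In characteristic $2$ we have $\xi\oplus\xi=0$, so $X$ is finite. Then the field $E$ is finitely generated as a ring, and hence finite.

Otherwise, let $\omega$ be a square root of $-\kappa$ in an extension of $E$. By \eqref{eq:omega}, the elements $1\pm\xi\omega$ are nonzero and $\chi(\xi)=(1+\xi\omega)/(1-\xi\omega)$ is a homomorphism from $X$ to $E(\omega)^\times$. Since $1+\chi(\xi)=2/(1-\xi\omega)$, its image $Y$ does not contain $-1$, and
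\[
1-\kappa\xi\eta=\frac{2\,(1+\chi(\xi)\chi(\eta))}{(1+\chi(\xi))(1+\chi(\eta))}.
\]
Apply Lemma \ref{lem:odd} to the ring $\cO$ generated by $1/2$ and $Y$. The kernel $\mathfrak p$ of the resulting homomorphism contains no element of $1+Y$. So the field $E$ lies in the local ring $\cO_{\mathfrak p}$, and it embeds in the finite field $\cO/\mathfrak p$.
\end{proof}

\begin{corollary}
The word problem for finitely presented commutative automorphic loops is uniformly solvable. The universal theory of commutative automorphic loops is decidable.
\end{corollary}
\begin{proof}
The first statement follows as in Corollary \ref{cor:decidable}. A universal sentence is equivalent to a conjunction of sentences, each asserting that a finite set of equations implies a finite disjunction of equations. Such a sentence holds in a variety if and only if one of the latter equations holds in the algebra presented by the former.
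\end{proof}

Finitely generated metabelian groups are residually finite \cite{Hall2}. This fails for automorphic loops, so commutativity is essential in Theorem \ref{thm:comm}.

\begin{example}
Let $E=\mathbb Q(\sqrt{13},\sqrt{17})$ and $W=\ZZ\sqrt{13}+\ZZ\sqrt{17}+\ZZ\sqrt{221}$. For $\beta=2$ and $\kappa=1$, the set $X=\{k/(1-k)\mid k\in W\}$ is admissible and $(X,\oplus)\cong W$. Let $Q\le\cL(E,X)$ be generated by $(1,0)$ and $0\times X$, and let $B=Q\cap(E\times0)$. Then $Q$ is $4$-generated, $B$ is a nontrivial abelian group, and $Q/B\cong\ZZ^3$.

For $x=(0,k/(1-k))$, the mapping $R_{x,x}\inv$ multiplies $B$ by $(1-2k)/(1-k)^2$. Modulo any rational prime, one of $13$, $17$, $221$ is a nonzero square. So for every prime $\mathfrak p$ of $E$, some $k\in W$ is congruent to $1$ modulo $\mathfrak p$, and the corresponding multiplier is not $\mathfrak p$-integral. The ring generated by the multipliers therefore has integral closure $E$, so it is a field. Thus $B$ is divisible, and it has trivial image in every finite quotient of $Q$.
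\end{example}

\section{The word problem}\label{sec:wp}

Presentations are taken in the variety of automorphic loops. By Lemma \ref{lem:closure}, associativity can be imposed by finitely many relations on the generators. So every finitely presented group is a finitely presented automorphic loop, and the word problem is unsolvable in general. We show that groups are the only source of this phenomenon.

\begin{lemma}\label{lem:wp}
Assume \eqref{H}, and suppose that the words trivial in $Q$ can be recursively enumerated. Then $Q$ has solvable word problem.
\end{lemma}
\begin{proof}
The loop $Q/B$ is finitely presented by Lemma \ref{lem:fg}(ii), and residually finite by Lemma \ref{lem:fg}(iii). So we can decide whether a word $w$ lies in $B$. Assume that it does.

Fix generators $u_1,\dots,u_r$ of the $\Lambda$-module $B$, and let $B_0=\sum u_i\Lambda_0$. Elements of $\Lambda$ can be written as integer combinations of words in the mappings $R_{x,y}$ and $T_x$. Equations in the module $B$ then become equations between loop words, so the true ones can be enumerated. Search for $s\in1+\mathfrak a$, $\lambda_i\in\Lambda_0$ and $\mu\in\Lambda$ such that
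\[
ws=\sum u_i\lambda_i\qquad\text{and}\qquad u_i\mu s=u_i\quad(1\le i\le r).
\]
By Proposition \ref{prp:noether}, the search succeeds. The element $s$ that is found is central and maps the Noetherian module $B$ onto itself, so it is injective. Hence $w$ is trivial if and only if $\sum u_i\lambda_i=0$. This is an instance of the word problem for the fixed finitely generated abelian-by-nilpotent group $B_0\rtimes\Pi$, which is solvable.
\end{proof}

\begin{theorem}\label{thm:wp}
Let $Q$ be a finitely presented automorphic loop. If the group $Q/A(Q)$ has solvable word problem, then so does $Q$.
\end{theorem}
\begin{proof}
Write $Q=F/W$ with $F$ free of finite rank. Put $N=N_\mu(F)$ and $U=W\cap A(F)$. The words representing elements of $W$ and of $U$ can be recursively enumerated. The same holds for $N$, and hence for $N'$, by Proposition \ref{prp:nilpotent} and Lemma \ref{lem:fg}(ii). By Proposition \ref{prp:split} and Lemma \ref{lem:wp}, $F/UN'$ has solvable word problem. Moreover, $A(F)\cap UN'=U$, because $A(F)\cap N'=1$.

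Given a word $w$, first decide whether it is trivial in $Q/A(Q)$. If it is not, then $w\notin W$. If it is, search for $r\in W$ with $w/r\in A(F)$. Then $w\in W$ if and only if $w/r\in U$, and this holds if and only if $w/r$ is trivial in $F/UN'$.
\end{proof}

Since one-relator groups have solvable word problem \cite{Magnus}, we obtain:

\begin{corollary}
Every automorphic loop presented by finitely many generators and one relation has solvable word problem.
\end{corollary}

\section{Open Problems}\label{sec:problems}

The algorithm of Corollary \ref{cor:decidable} comes with no bound on its running time.

\begin{problem}
What is the complexity of the equational theory of automorphic loops? How large must a finite loop be in order to refute a false identity of a given length?
\end{problem}

\begin{problem}
Is every free automorphic loop residually nilpotent?
\end{problem}

\begin{problem}
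Does the converse of Theorem \ref{thm:wp} hold? Is the isomorphism problem for finitely presented commutative automorphic loops solvable?
\end{problem}

\end{document}
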